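# A short proof of Itô's formula for the $L_p$-norm of jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove both main theorems of Gyöngy and Wu on Itô's formula in $L_p$, $p\ge2$, including the càdlàg modification and the maximal estimate, by a single density argument. Processes living in finite-dimensional subspaces of $C_0^\infty$ are dense among all solutions of the equation, and for them the formula is the classical one. No stochastic Fubini theorem and no infinite-dimensional stochastic integral is used.

## 1. Known results and what is new

Consider a process on $\mathbb R^d$ with the weak differential
$$du_t=(f^0_t+D_if^i_t)\,dt+g^r_t\,dw^r_t+\int_Zh_t(z)\,\tilde\pi(dz,dt).$$
For $h=0$, Krylov [K1] proved that $u$ is continuous in $L_p$ and found Itô's formula for $\|u_t\|^p_{L_p}$. Gyöngy and Wu [GW1] added the jumps. Their Theorem 2.1 treats $\mathbb R^M$-valued $u$ without the term $D_if^i$. Their Theorem 2.2 treats scalar $W^1_p$-valued $u$ with this term, and includes a maximal estimate. The survey [GW2] extends the latter to systems and sketches the same proof. I know of no other proof of these theorems at full strength.

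That proof follows Krylov's method and has four parts:

1. two stochastic Fubini theorems for Poisson measures, in addition to the one for Wiener processes;
2. a construction of the integrals of $f^0,g,h$ as random fields that are càdlàg for every $x$, using $p$-th moment martingale inequalities;
3. mollification, Itô's formula at each $x$, integration in $x$, and a term-by-term passage to the limit;
4. a second mollification, a maximal estimate and a second passage to the limit, to include $D_if^i$.

The Itô formula in spaces of martingale type 2 [ZBL] does not replace this. It has no term $D_if^i$, and it requires $\int_Z\|h(\cdot,z)\|_{L_p}^2\mu(dz)<\infty$. For $p>2$ this can fail under the hypotheses of [GW1]: take counting measure on $\mathbb N$ and $h(\cdot,k)=k^{-1/2}1_{Q_k}$, with disjoint unit cubes $Q_k$.

**What is new** is the proof. We approximate the equation by finite-rank operators $KAK$, where $K$ mollifies and $A$ averages over finitely many cubes. Itô's formula is then applied to a function of finitely many variables in which $x$ has already been integrated out. Parts 1 and 2 disappear. Parts 3 and 4 reduce to one Hölder estimate, which gives both the maximal inequality and the only passage to the limit in the formula. The proof also needs less integrability in time, and its constant depends only on $p$.

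Several ingredients are borrowed. Extending an energy identity from a dense subspace is the classical scheme of [LM]. Finite-dimensional projections are used in Hilbert spaces in [K2, §3]. The absorption argument for the maximal estimate is Pardoux's [P], and [K1, GW1] apply it to differences as we do. The summable majorant in Step 3 comes from the proof of the Riesz–Fischer theorem and also appears in [GW1]. No result of these works is assumed.

## 2. The theorem

The setting is that of [GW1]. On a filtered probability space satisfying the usual conditions, $w^1,w^2,\dots$ are independent $(\mathcal F_t)$-Wiener processes. Further, $\pi$ is an $(\mathcal F_t)$-Poisson random measure with intensity $\mu(dz)\,dt$, where $\mu$ is $\sigma$-finite on a countably generated space $(Z,\mathcal Z)$, and $\tilde\pi=\pi-\mu(dz)\,dt$. Fix $T>0$, $p\ge2$ and $M\ge1$. Repeated indices are summed, $N$ denotes constants depending only on $p$, and $(v,\varphi)=\int_{\mathbb R^d} v\varphi\,dx$.

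We write $|\cdot|$ for Euclidean and $\ell_2$ norms, and $|\cdot|_q$ for the norm of $\mathcal L_q=L_q(Z,\mu)$. For $v=v(x)$ and $h=h(x,z)$ put
$$\|v\|=\Big(\int|v|^p\,dx\Big)^{1/p},\qquad \|h\|_{(q)}=\Big(\int|h|_q^p\,dx\Big)^{1/p}.$$

We consider tuples $U=(u,\psi,f^0,f,g,h)$, with $f=(f^1,\dots,f^d)$ and $g=(g^1,g^2,\dots)$. The functions $u,\psi,f^0,f^i,g^r,h$ are $\mathbb R^M$-valued, and:

- $u$ is a progressively measurable $L_p$-valued process;
- $\psi$ is an $\mathcal F_0$-measurable $L_p$-valued random variable;
- $f^0,\dots,f^d$ are predictable with values in $L_p$, $g$ is predictable with values in $L_p(\mathbb R^d;\ell_2)$, and $h$ is predictable with values in $L_p(\mathbb R^d;\mathcal L_2\cap\mathcal L_p)$.

Two cases are treated together.

**(A)** There is no divergence term. Then $f$ and $Du$ are to be deleted from every formula below.

**(B)** The process $u$ is $W^1_p$-valued and $E\big(\int_0^T\|u_s\|^2ds\big)^{p/2}<\infty$.

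Put
$$R(U)=\int_0^T\!\|f^0\|\,ds+\Big(\int_0^T\!\big(\|Du\|^2+\|f\|^2+\|g\|^2+\|h\|_{(2)}^2\big)ds\Big)^{1/2}+\Big(\int_0^T\!\|h\|_{(p)}^p\,ds\Big)^{1/p}.$$
For $\varphi\in C_0^\infty$ define the càdlàg process
$$Y_t(\varphi)=(\psi,\varphi)+\int_0^t\big[(f^0_s,\varphi)-(f^i_s,D_i\varphi)\big]ds+\int_0^t(g^r_s,\varphi)\,dw^r_s+\int_0^t\!\!\int_Z(h_s(z),\varphi)\,\tilde\pi(dz,ds).$$
Call $U$ a *solution* if $ER(U)^p<\infty$ and, for each $\varphi\in C_0^\infty$, we have $(u_t,\varphi)=Y_t(\varphi)$ for $P\otimes dt$-a.e. $(\omega,t)$. The solutions form a vector space.

The function $\Phi(y)=|y|^p$ belongs to $C^2(\mathbb R^M)$, with
$$\Phi'(y)a=p|y|^{p-2}y\cdot a,\qquad \Phi''(y)(a,b)=p|y|^{p-2}a\cdot b+p(p-2)|y|^{p-4}(y\cdot a)(y\cdot b).$$
Here $|y|^0=1$, and the last term is $0$ at $y=0$.

**Theorem.** *Let $U$ be a solution, in case (A) or (B). There is an adapted càdlàg $L_p$-valued process $\bar u$ with the following properties.*

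*(i) $\bar u=u$ for $P\otimes dt$-a.e. $(\omega,t)$. For each $\varphi\in C_0^\infty$, almost surely $(\bar u_t,\varphi)=Y_t(\varphi)$ for all $t\le T$.*

*(ii) Almost surely, for all $t\le T$,*
$$\begin{aligned}\|\bar u_t\|^p=\|\psi\|^p&+\int_0^t\!\!\int\alpha\,dx\,ds+\int_0^t\!\!\int\beta^r\,dx\,dw^r_s\\&+\int_0^t\!\!\int_Z\!\int\gamma\,dx\,\tilde\pi(dz,ds)+\int_0^t\!\!\int_Z\!\int\delta\,dx\,\pi(dz,ds),\end{aligned}\tag{1}$$
*where, with $v_s=\bar u_{s-}$ the left limit in $L_p$,*
$$\begin{gathered}\alpha=\Phi'(v)f^0-\Phi''(v)(D_iu,f^i)+\tfrac12\Phi''(v)(g^r,g^r),\\ \beta^r=\Phi'(v)g^r,\qquad\gamma=\Phi'(v)h,\qquad\delta=\Phi(v+h)-\Phi(v)-\Phi'(v)h.\end{gathered}\tag{2}$$

*(iii)* $\ E\sup_{t\le T}\|\bar u_t\|^p\le2E\|\psi\|^p+N\,ER(U)^p$.

**This contains both theorems of [GW1].** By Hölder's inequality, $R(U)^p$ is at most a constant $C(d,p)$ times
$$\int_0^T\Big[T^{p-1}\|f^0\|^p+T^{(p-2)/2}\Big(\|Du\|^p+\sum_{i=1}^d\|f^i\|^p+\|g\|^p+\|h\|^p_{(2)}\Big)+\|h\|^p_{(p)}\Big]ds.$$
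In [GW1] this quantity is assumed to have finite expectation, as is $\int_0^T\|u\|^pds$ in case (B). By (i), $v$ may be replaced by $\bar u$ or $u$ in $\alpha$ and $\beta$. So case (A) gives their Theorem 2.1. Case (B) with $M=1$, where $\Phi''(y)=p(p-1)|y|^{p-2}$, gives their Theorem 2.2, including its estimate with the same powers of $T$.

*Convention.* As is needed to read (1), we use jointly measurable versions of all function-valued maps. To obtain one, approximate the map in norm, uniformly within $2^{-n}$, by countably-valued measurable maps, and take the pointwise limit where it exists. For $h$, do this in $x$ and then in $z$.

## 3. Tools

### Two textbook facts

**(F1) Itô's formula in $\mathbb R^n$.** Let
$$X_t=X_0+\int_0^tb\,ds+\int_0^t\sigma^r\,dw^r+\int_0^t\!\!\int_Z\eta\,d\tilde\pi\tag{3}$$
be $\mathbb R^n$-valued, with $X_0$ being $\mathcal F_0$-measurable, the integrands predictable, and $\int_0^T(|b|+|\sigma|^2+|\eta|_2^2)\,ds<\infty$ a.s. For $F\in C^2(\mathbb R^n)$, with $F'$ and $F''$ evaluated at $X_{s-}$,
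$$\begin{aligned}F(X_t)=F(X_0)&+\int_0^t\big[F'b+\tfrac12F''(\sigma^r,\sigma^r)\big]ds+\int_0^tF'\sigma^r\,dw^r+\int_0^t\!\!\int_ZF'\eta\,d\tilde\pi\\&+\int_0^t\!\!\int_Z\big[F(X_{s-}+\eta)-F(X_{s-})-F'\eta\big]\,d\pi .\end{aligned}$$

This is the usual semimartingale formula [JS, Theorem I.4.57], with its sum over jumps written as a $\pi$-integral. Indeed, the continuous martingale part of $X$ is $\int\sigma^rdw^r$. Moreover, $\pi$ has at most one atom $(z,s)$ at each time $s$, and $X$ jumps only at these times, by $\eta_s(z)$. The last property is evident for $\eta1_{Z_k}$ with $\mu(Z_k)<\infty$. It persists as $Z_k\uparrow Z$, because a subsequence of the integrals converges uniformly a.s.

**(F2) First moments.** For predictable $c\ge0$ we have $E\iint c\,d\pi=E\iint c\,d\mu\,ds$. For a real càdlàg locally square-integrable martingale $m$ with $m_0=0$ and continuous $\langle m\rangle$,
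$$E\sup_{t\le T}|m_t|\le3E\langle m\rangle_T^{1/2}.$$
This is Lenglart's inequality [RY, Proposition IV.4.7] for $m^2$ and $\langle m\rangle$, with exponent $1/2$.

### The estimate

For any quadruple $\Theta=(\alpha,\beta,\gamma,\delta)$ with $\alpha$ progressively measurable and $\beta,\gamma,\delta$ predictable, let $I_t(\Theta)$ be the sum of the four integrals in (1). Put
$$\Lambda(\Theta)=\int_0^T\!\!\int\big(|\alpha|+|\delta|_1\big)dx\,ds+\Big(\int_0^T\Big(\int\big(|\beta|+|\gamma|_2\big)dx\Big)^2ds\Big)^{1/2}.$$
The bracket of the sum of the $w$- and $\tilde\pi$-integrals is $\int_0^T\big(|\int\beta\,dx|^2+|\int\gamma\,dx|_2^2\big)ds$. By Minkowski's inequality it is at most the square of the second term of $\Lambda$. Hence $I(\Theta)$ is well defined when $\Lambda(\Theta)<\infty$ a.s., and (F2) gives
$$E\sup_{t\le T}|I_t(\Theta)|\le3E\Lambda(\Theta).\tag{4}$$
Applying this componentwise to $(f^0\varphi-f^iD_i\varphi,\ g\varphi,\ h\varphi,\ 0)$ and using Hölder's inequality, we get
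$$E\sup_{t\le T}|Y_t(\varphi)|\le C\,E\big(\|\psi\|+R(U)\big),\tag{5}$$
with $C$ independent of $U$.

Now let $\Theta$ be given by (2), for any predictable $L_p$-valued $v$. Since $|\Phi''(y)(a,b)|\le p(p-1)|y|^{p-2}|a||b|$, we have, using Taylor's formula for $\delta$,
$$\begin{gathered}|\alpha|\le N|v|^{p-1}|f^0|+N|v|^{p-2}\big(|Du|^2+|f|^2+|g|^2\big),\\ |\beta|\le N|v|^{p-1}|g|,\qquad|\gamma|\le N|v|^{p-1}|h|,\qquad|\delta|\le N|v|^{p-2}|h|^2+N|h|^p.\end{gathered}\tag{6}$$
Let $\Gamma$ be the quadruple of right-hand sides in (6), and write $R=R(U)$. Suppose that $\|v_s\|\le S$ for $0<s\le\tau$, where $S$ and $\tau\le T$ may be random. Hölder's inequality gives $\int|v|^{p-j}|a|^j\,dx\le\|v\|^{p-j}\|a\|^j$ for $j=1,2$. Together with Young's inequality this yields
$$\Lambda(1_{(0,\tau]}\Gamma)\le N\big(S^{p-1}R+S^{p-2}R^2+R^p\big)\le\tfrac16S^p+NR^p.\tag{7}$$
Both $\Gamma$ and $R$ are built from the six functions $|v|,|Du|,|f^0|,|f|,|g|,|h|$ and are nondecreasing in each. Inequality (7) holds for any nonnegative functions in their place.

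## 4. Proof of the theorem

We may assume $E\|\psi\|^p<\infty$. Otherwise (iii) is trivial, and we multiply $U$ by the $\mathcal F_0$-measurable factor $(1+\|\psi\|)^{-1}$. This is allowed because (i) is linear and (ii) is homogeneous of degree $p$. Let $\mathcal W$ be the space of solutions with $E\|\psi\|^p<\infty$, with the seminorm
$$[U]=\Big(E\big(\|\psi\|+R(U)\big)^p\Big)^{1/p}.$$

Call $U\in\mathcal W$ *finite-dimensional* if there are a process $X$ as in (3) and a nonrandom linear map $L:\mathbb R^n\to C_0^\infty(\mathbb R^d;\mathbb R^M)$ such that
$$u=LX,\qquad\psi=LX_0,\qquad f^0+D_if^i=Lb,\qquad g^r=L\sigma^r,\qquad h=L\eta .\tag{8}$$
The third identity is meant in the sense of distributions. Such $U$ form a subspace of $\mathcal W$, since two processes of the form (3) can be joined into one.

### Step 1. The theorem holds for finite-dimensional $U$, with $\bar u=u$

Applying the linear map $y\mapsto(Ly,\varphi)$ to (3) gives (i).

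For (ii), let $F(y)=\int\Phi(Ly)\,dx$. The functions $Ly$ have a common compact support and are bounded locally uniformly in $y$. So we may differentiate under the integral: $F\in C^2(\mathbb R^n)$, and
$$F'(y)a=\int\Phi'(Ly)La\,dx,\qquad F''(y)(a,a)=\int\Phi''(Ly)(La,La)\,dx.$$
Put $v_s=LX_{s-}$. The function $\Phi'(v_s)$ is $C^1$ with compact support, so the third identity in (8) can be tested against it:
$$F'(X_{s-})b_s=\int\big[\Phi'(v_s)f^0_s-\Phi''(v_s)(D_iv_s,f^i_s)\big]dx.$$
Also $v_s=u_s$ for all but countably many $s$. Therefore (F1) for $F(X_t)=\|u_t\|^p$ is exactly (1).

For (iii), fix $k>0$ and put
$$S=k\wedge\sup_{t\le T}\|u_t\|,\qquad\tau=T\wedge\inf\{t\le T:\|u_t\|>k\}.$$
Then $\|v_s\|\le S$ on $(0,\tau]$, and $S\le\sup_{t\le\tau}\|u_t\|$ by right-continuity. Formula (1) stopped at $\tau$, together with (4), (6) and (7), gives
$$ES^p\le E\|\psi\|^p+\tfrac12ES^p+N\,ER(U)^p.$$
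Subtract the finite quantity $\frac12ES^p$ and let $k\to\infty$.

### Step 2. Finite-dimensional solutions are dense in $\mathcal W$

Let $K=K_\varepsilon$ be convolution with $\varepsilon^{-d}\rho(\cdot/\varepsilon)$, where $\rho\in C_0^\infty$ is even, nonnegative and of integral one. Let $A=A_m$ be given by
$$Aa=\sum_Q|Q|^{-1}(a,1_Q)\,1_Q,$$
where $Q$ runs over the finitely many dyadic cubes of side $2^{-m}$ in $[-m,m)^d$.

For any separable Banach space $B$, both operators are contractions of $L_p(\mathbb R^d;B)$, by Jensen's inequality. They tend strongly to the identity as $\varepsilon\to0$ and $m\to\infty$ respectively, because they do so on the dense set of continuous compactly supported functions. Also $D_iK$ is bounded on $L_p$ for fixed $\varepsilon$.

Put $e_Q=|Q|^{-1/2}K1_Q\in C_0^\infty$. Since $\rho$ is even,
$$KAKa=\sum_Q(a,e_Q)\,e_Q,\qquad KA\,D_iKa=-\sum_Q(a,D_ie_Q)\,e_Q.\tag{9}$$
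Given $U\in\mathcal W$, define $\hat U$ by
$$\begin{gathered}\hat u=\sum_QY(e_Q)\,e_Q,\qquad(\hat\psi,\hat g,\hat h)=KAK(\psi,g,h),\\ \hat f^i=K^2f^i\quad(1\le i\le d),\qquad\hat f^0=K^2f^0+K(A-1)(Kf^0+D_iKf^i).\end{gathered}$$
Then $\hat f^0+D_i\hat f^i=KA(Kf^0+D_iKf^i)$. By (9), $\hat U$ satisfies (8) with $X=(Y(e_Q))_Q$ and $Ly=\sum_Qy_Qe_Q$, where $y_Q\in\mathbb R^M$. In particular it satisfies the weak equation. Moreover $\hat u=KAKu$ for a.e. $(\omega,t)$, because $U$ is a solution. All the operators involved are bounded, so $\hat U$ is a finite-dimensional element of $\mathcal W$.

Compare $\hat U$ with the tuple $K^2U$, for fixed $\varepsilon$. The nonzero differences that enter $[\hat U-K^2U]$ are
$$K(A-1)K(\psi,g,h),\qquad K(A-1)(Kf^0+D_iKf^i),\qquad(D_iK)(A-1)Ku,$$
the last one only in case (B). For a.e. $(\omega,t)$ they tend to zero in norm as $m\to\infty$. Up to a constant independent of $m$, they are bounded respectively by the corresponding norms of $\psi,g,h$, by $\|f^0\|+\|f\|$, and by $\|u\|$. Since $\int_0^T\|f\|\,ds\le T^{1/2}R(U)$, dominated convergence gives $[\hat U-K^2U]\to0$ as $m\to\infty$.

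Likewise $[K^2U-U]\to0$ as $\varepsilon\to0$, because $K^2\to1$ strongly, $K^2$ is a contraction, and $DK^2u=K^2Du$. Choosing first $\varepsilon$ and then $m$ makes $[\hat U-U]$ as small as we like.

### Step 3. Passage to the limit

Let $U\in\mathcal W$, and choose finite-dimensional $U^n$ with $[U^n-U]\le2^{-n}$. By (iii) for $U^{n+1}-U^n$,
$$\Big(E\sup_{t\le T}\|u^{n+1}_t-u^n_t\|^p\Big)^{1/p}\le N2^{-n}.$$
Hence almost surely $u^n$ converges in $L_p$, uniformly in $t$. The limit $\bar u$, set to zero on the exceptional null set, is adapted and càdlàg, and
$$\Big(E\sup_{t\le T}\|u^n_t-\bar u_t\|^p\Big)^{1/p}\le N2^{-n}.\tag{10}$$

Estimate (iii) passes to the limit. By (10), and (5) applied to $U^n-U$, for each $\varphi$ we have $(\bar u_t,\varphi)=Y_t(\varphi)$ for all $t$, almost surely. Taking $\varphi$ in a countable subset of $C_0^\infty$ that is dense in $L_{p/(p-1)}$ shows that $\bar u=u$ for a.e. $(\omega,t)$. This proves (i).

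It remains to prove (ii). Put $v^n_s=u^n_{s-}$ and $v_s=\bar u_{s-}$, and let $\Theta^n$ and $\Theta$ be the corresponding quadruples (2). For each $y\in\{v,Du,f^0,f,g,h\}$, let $y^n$ be its counterpart for $U^n$, and define pointwise
$$y^*=|y|+\sum_n|y^n-y|.$$
Form $\Gamma^*$ and $R^*$ from these six functions, and put $S^*=\sup_{0<s\le T}\|v^*_s\|$. By Minkowski's inequality,
$$R^*\le R(U)+\sum_nR(U^n-U),\qquad S^*\le\sup_t\|\bar u_t\|+\sum_n\sup_t\|u^n_t-\bar u_t\|.$$
Both belong to $L_p(\Omega)$, by the choice of $U^n$, (iii) and (10). This has two consequences.

- Each $y^*$ is finite almost everywhere with respect to $P\otimes ds\otimes dx$ (times $\mu$ in the case of $h$). Thus $y^n\to y$ a.e. The expressions (2) are continuous functions of the values of $v,Du,f^0,f,g,h$, with $g$ and $\beta$ regarded as elements of $\ell_2$. So $\Theta^n\to\Theta$ a.e.
- Since $|y^n|,|y|\le y^*$, the bounds (6) show that $\Gamma^*$ dominates $\Theta$ and every $\Theta^n$. By (7), $E\Lambda(\Gamma^*)<\infty$.

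Dominated convergence, applied successively in $z$, $x$, $s$ and $\omega$, gives $E\Lambda(\Theta^n-\Theta)\to0$. By (4),
$$E\sup_{t\le T}|I_t(\Theta^n)-I_t(\Theta)|\to0.$$
So every term of the identity $\|u^n_t\|^p=\|\psi^n\|^p+I_t(\Theta^n)$ from Step 1 converges in probability, uniformly in $t$. The limit is (1). ∎
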